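\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{center}
{\Large\bf Natural Inflation from Extremal Instantons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent{\bf\large Abstract}
\vspace{0.3cm}

Alignment produces a super-Planckian axion scale from sub-Planckian ones. The lattice weak gravity conjecture threatens this mechanism, because it requires an instanton at every site of the charge lattice. The known remedy is to make the aligning instantons much stronger than the conjecture demands. We show that, with many axions, this is unnecessary. We construct lattices in which every instanton exactly saturates the weak gravity bound, and for which the complete instanton sum, with arbitrary phases, has a stable valley with a cosine potential. The fundamental decay constants are sub-Planckian, while the effective one reaches $f_\xi= M_p\exp[(1-o(1))S^2/12\pi]$, where $S\gg1$ is the action of the instanton that drives inflation. We also prove that no lattice, of any rank, can improve the exponent by more than $14\%$. Any other smooth periodic potential can be obtained in place of the cosine.

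\section{Introduction and Discussion}

A shift symmetry is an economical explanation for the flatness of the inflaton potential. In natural inflation~\cite{ffo} the inflaton is an axion, and the symmetry is broken only by a nonperturbative cosine. The price is a decay constant above the reduced Planck mass $M_p$. Kim, Nilles and Peloso~\cite{knp} showed that two sub-Planckian axions can supply it: if the charge vectors of two cosines are almost parallel, one combination $\xi$ of the fields has a large effective scale $f_\xi$. With $N$ axions and $N$ cosines, the enhancement can grow exponentially with $N$, or faster~\cite{cky,clock}.

Ref.~\cite{knp} argued that quantum gravity leaves this flat direction intact, since the original scales are small. The weak gravity conjecture~\cite{wgc} has called that argument into question~\cite{against}. In its lattice form~\cite{lattice}, it requires for every charge $Q$ an instanton proportional to $\cos(Q\cdot\phi+\delta)$, where $\phi$ is canonically normalized, with action
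\begin{equation}
S_Q\le\mu\,|Q|\,,\qquad \mu\sim M_p\,.
\label{wgc}
\end{equation}
Recent wormhole arguments suggest $\mu=(\pi/2)\sqrt{3/2}\,M_p\simeq1.92\,M_p$~\cite{sharp}. Our results hold for any $\mu$.

We ask whether alignment is possible when every instanton is {\it extremal}, so that (\ref{wgc}) is always an equality. No term can then be dropped, and none can be enhanced by hand. In the variables $u=\phi/\mu$ and $x=\mu Q$, the charges form a lattice $L\subset\R^N$, and the potential is
\begin{equation}
V=V_0-\Lambda^4\sum_{x\in L^+}A_x\,e^{-|x|}\cos(x\cdot u+\delta_x)\,.
\label{pot}
\end{equation}
Here $L^+$ contains one vector from each pair $\pm x\neq0$, the prefactors $A_x$ are of order one, and the phases $\delta_x$ are unknown. This is the setting studied in~\cite{resum}. We set $\Lambda=1$ and omit $V_0$.

We call $L$ {\it aligned, with enhancement $F$}, if there is a unit vector $e$ with $e\cdot L=h\Z$, where $h=1/F$. The lattice then splits into layers, labelled by the integer $k=F\,e\cdot x$, and we take $k\ge0$ in $L^+$. The field $\xi=e\cdot\phi$ has the scale $f_\xi=F\mu$, and
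\begin{equation}
x\cdot u=k\,\theta+x\cdot u_\perp\,,\qquad\theta=\xi/f_\xi\,,
\end{equation}
where $u_\perp$ is the part of $u$ orthogonal to $e$. The transverse fields are to be fixed by $N-1$ independent {\it heavy} charges $b_i$ of layer zero. Let $\psi_i=b_i\cdot u+\delta_{b_i}$. We say that $V$ has a {\it valley} if, for each $\theta$, its Hessian in $\psi$ is positive throughout the cell $|\psi_i|\le\pi/3$, and its minimum over the cell is in the interior. The value $U(\theta)$ at this minimum is the inflaton potential.

The difficulty is visible with two axions. Two almost parallel charges have a short integer combination, and the instanton with that charge dominates (\ref{pot}). As we recall in Section~\ref{limit}, this restricts $f_\xi$ to $1.16\,\mu/S$, where $S$ is the smallest action among the instantons that depend on $\xi$. Our main result is that many axions behave very differently.

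\medskip
\noindent{\bf Theorem 1.} {\it Fix $0<c<1/12\pi$, $0<\nu\le1$, $A\ge1$, $\epsilon>0$ and positive weights $w_1,\dots,w_M$. For all sufficiently large $S$, and every $F$ with
\begin{equation}
1\le F\le\exp(c\,\nu S^2)\,,
\end{equation}
there is an aligned lattice of enhancement $F$ and rank $N=(1+o(1))\,\nu S^2/2\pi$ with the following properties.

(i) The heavy charges have action $s=S-\Delta$, with $\Delta>0$ independent of $S$, and no instanton has a smaller action. The periods of $\phi$ are generated by vectors of length $2\pi f$ with $f\le(\sqrt{\nu/2\pi}+o(1))\,\mu$.

(ii) For all phases, and all prefactors in $[1/A,A]$, the full potential (\ref{pot}) has a valley. Along it $|du_\perp/d\theta|\le\epsilon$, and the Hessian in $u_\perp$ is at least $S^2e^{-S}/\epsilon$.

(iii) There are charges $x_1,\dots,x_M$ such that, for all these phases and prefactors,
\begin{equation}
U(\theta)={\rm const}-e^{-S}\Big[\sum_{j=1}^M A_{x_j}w_j\cos(j\theta+\beta_j)+E(\theta)\Big]\,,
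\qquad |E|,\,|E'|,\,|E''|\le\epsilon\,.
\label{U}
\end{equation}
The differences $\beta_j-\delta_{x_j}$ are fixed by the heavy phases.}
\medskip

For $M=1$ this is natural inflation, with no condition on any phase. By (ii), the valley is almost straight and the transverse masses are far above the Hubble rate, $H^2\sim e^{-S}/M_p^2$. By (i), every cosine in (\ref{pot}) has a scale $1/|Q|\le\mu/s\ll M_p$. The fundamental decay constants are asymptotically at most $0.77\,M_p$ for $\nu=1$ and the above value of $\mu$, and they can be made as small as desired by lowering $\nu$.

A pure cosine is now disfavoured by the limit on the tensor-to-scalar ratio $r$~\cite{bk}, while potentials with more harmonics can fit the data~\cite{multi}. This is why we allow $M>1$. Any smooth periodic function can be approximated, with two derivatives, by a sum of the form (\ref{U}). Its slow roll predictions for $n_s$ and $r$ are therefore reproduced to any accuracy, once the weights and the $M$ phases $\delta_{x_j}$ are chosen suitably.

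Our second result shows that the growth with $S$ is optimal, up to the constant in the exponent.

\medskip
\noindent{\bf Theorem 2.} {\it Let $L$ be an aligned lattice of any rank, with $F\ge1$ and heavy actions at most $S$. Suppose that, with $A_x=1$ and for all phases, $V$ has a valley with $|U''|\le C_0\,e^{-S}$. Then}
\begin{equation}
F^3\le C_0\exp\Big(\frac{S^2}{16\ln2}-S\Big)\,.
\label{upper}
\end{equation}

Let $F_{\max}(S)$ be the supremum of $F$ over these lattices, for a fixed $C_0>1$. Together, the two theorems give
\begin{equation}
\frac1{12\pi}-o(1)\;\le\;\frac{\ln F_{\max}(S)}{S^2}\;\le\;\frac1{48\ln2}+o(1)\,,
\label{law}
\end{equation}
where the two constants are $0.0265$ and $0.0301$.

The idea of the construction is the following. Take layer zero to be a cubic lattice of spacing $s$ in $n$ dimensions, and displace layer $k$ sideways by $k\alpha$. In high dimension, the multiples of a random vector $\alpha$ avoid the cubic lattice for exponentially many steps. The layers can thus be stacked very closely without creating a short charge. On average, a distant layer contributes $s^{-n}\int d^ny\,e^{-|y|}\sim(2\pi n/es^2)^{n/2}$ to the potential. This is smallest for $n=s^2/2\pi$, where it equals $e^{-s^2/4\pi}$. Up to powers of $s$, about $F$ layers enter $U''$, each with a weight $k^2\sim F^2$. They are negligible as long as $F^3\ll e^{s^2/4\pi-S}$.

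Let us compare this with earlier work. The usual way to reconcile alignment with the conjecture is to let negligible spectator instantons satisfy it, while other, stronger effects generate the potential~\cite{spect,blm}. Ref.~\cite{blm} used the geometry of numbers to estimate the actions of the spectators. It was also found recently that some models of kinetic alignment survive the sharpened bound~\cite{errt}.

The closest work is that of Heidenreich, Long, McAllister, Rudelius and Stout~\cite{resum}. They summed over the whole lattice, derived a bound on the volume of the axion torus, and observed that this bound leaves room for one long direction. They also considered sums with correlated phases. To obtain alignment, they made the aligning instantons much stronger than the rest of the lattice, noting that the lattice sum otherwise destroys it. Theorem~1 removes this assumption, and it controls the full potential for every choice of phases. To our knowledge, neither it nor the limit (\ref{upper}) was known. The faster growth with $N$ found in~\cite{cky} concerns a potential truncated to $N$ terms with freely chosen heights. Finally, we use an observation of Junghans~\cite{junghans}: many charges can be almost linearly dependent while every pair is almost orthogonal.

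Section~\ref{details} constructs the lattices and proves Theorem~1. Section~\ref{limit} derives the upper limits, and Section~\ref{concl} concludes.

\section{An exponentially large effective axion scale}\label{details}

Choose $g$ with $2\pi c<g<1/6$. Then choose $0<\eta\le1/100$ so small that
\begin{equation}
\kappa\equiv(1-\eta)^3\qquad{\rm satisfies}\qquad 3g-2\ln\kappa<1/2\,,
\label{kappa}
\end{equation}
and put $R=4/\eta$. We will next take an integer $D\ge100$ large, then $\Delta$ large, and finally $S\to\infty$. The letter $C$ denotes constants independent of $\Delta$, $S$, $F$ and the phases. We set
\begin{equation}
s=S-\Delta\,,\qquad n=\lfloor\nu s^2/2\pi\rfloor\,,
\end{equation}
so that $F\le e^{gn}$ for large $S$.

\paragraph{The flat direction.}
In $\R^n\oplus\R e$, consider the lattice
\begin{equation}
L'=s\Z^n+\Z x_0\,,\qquad x_0=\alpha+he\,,\qquad\alpha=s\omega\,.
\end{equation}
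We claim that $\omega\in\R^n$ can be chosen so that:
\begin{itemize}
\item[(a)] $|\alpha|\le5Rs$;
\item[(b)] every vector of $L'$ outside layer zero is longer than $Rs$;
\item[(c)] $\sum_{x\in L'}(1+k^2)\,e^{-\kappa|x|}\le Cn^3$;
\item[(d)] for each real $t$ there is $m\in\{0,1\}^n$ with $\|\omega\cdot m-t\|\le1/sF$, where $\|\cdot\|$ is the distance to the nearest integer.
\end{itemize}
We prove this by averaging, in the spirit of the Minkowski--Hlawka theorem~\cite{gon}. Let the $\omega_i$ be independent centred Gaussians of variance $16R^2/n$. Then (a) holds with probability tending to one.

Put $a_k=32\pi^2R^2k^2/n$. By Poisson summation, the probability density of $k\omega$ modulo $\Z^n$ is, for $k\ne0$, at most
\begin{equation}
p_k=\Big(\sum_{l\in\Z}e^{-a_kl^2}\Big)^n\le\Big(1+\frac{\sqrt n}{4R\sqrt{2\pi}}\Big)^n\,.
\end{equation}
For $|k|>n$ we have $a_k>n$, and hence the better bound $p_k\le2$. The volume $\Omega_n$ of the unit ball is at most $(2\pi e/n)^{n/2}$. The probability that layer $k\neq0$ contains a vector of length at most $Rs$ is therefore bounded by
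\begin{equation}
p_k\,\Omega_nR^n\le\Big(R\sqrt{2\pi e/n}+\sqrt e/4\Big)^n\le2^{-n}
\end{equation}
for large $n$. Only layers with $|k|\le RsF$ can contain such a vector, and $RsF\,2^{-n}\to0$. So (b) holds with probability tending to one.

For (c) we use
\begin{equation}
e^{-r}=\int_0^\infty\frac{dt}{\sqrt{4\pi t^3}}\,e^{-1/4t-tr^2}\,,\qquad
\sum_{l\in\Z}e^{-a(l+y)^2}\le\sum_{l\in\Z}e^{-al^2}\le\coth\frac a2\le e^{1/a}\,.
\end{equation}
The three inequalities follow from Poisson summation, from $l^2\ge|l|$, and from $\ln\coth(a/2)\le1/\sinh a$. Dropping the component of $x$ along $e$, we find for any layer and any $\omega$
\begin{equation}
\sum_{{\rm layer}\ k}e^{-\kappa|x|}\le\int_0^\infty\frac{dt}{\sqrt{4\pi t^3}}\,
\exp\Big(-\frac1{4t}+\frac n{t\kappa^2s^2}\Big)=\Big(1-\frac{4n}{\kappa^2s^2}\Big)^{-1/2}\le2\,.
\end{equation}
The layers $|k|\le n$ thus contribute at most $Cn^3$ to (c). For the others we use $p_k\le2$ and $\sqrt{|y|^2+k^2h^2}\ge\kappa|y|+(1-\kappa)|k|h$. Their mean contribution is at most
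\begin{equation}
\sum_k(1+k^2)\,e^{-\kappa(1-\kappa)|k|h}\;\frac2{s^n}\int d^ny\,e^{-\kappa^2|y|}
\le CF^3\,\frac{n!\,\Omega_n}{(\kappa^2s)^n}\le C\,e^{(3g-2\ln\kappa-1/2)\,n}\,.
\end{equation}
In the last step we used $n!\,\Omega_n\le C(2\pi n/e)^{n/2}$ and $2\pi n\le s^2$. The result tends to zero by (\ref{kappa}). By Markov's inequality, (c) holds with probability tending to one.

Property (d) follows from a standard Fourier argument~\cite{mont}. Let $K=\lceil s^2F^2\rceil$ and $T=\sum_{k=1}^K\prod_i|\cos\pi k\omega_i|$. By Cauchy--Schwarz, the $k$-th term of $T$ has mean at most $[(1+e^{-a_k})/2]^{n/2}$. We have $(1+e^{-a})/2\le e^{-a/4}$ for $0\le a\le1$. Hence this mean is at most $e^{-4\pi^2R^2k^2}$ if $a_k\le1$, and at most $e^{-n/8}$ otherwise. For $k>n$ it is also at most $2\cdot2^{-n/2}$. Since $K\le2s^2e^{n/3}$ and $e^{1/3}<\sqrt2$, the mean of $T$ is below $1/100$ for large $S$. So $T\le1/4$ with probability at least $0.96$.

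When $T\le1/4$, evaluate the Fej\'er kernel
\begin{equation}
\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)e^{2\pi ikz}\le\frac1{4K\|z\|^2}
\end{equation}
at $z=\omega\cdot m-t$, and average over $m\in\{0,1\}^n$. The average is at least $1-2T\ge1/2$. Some $m$ therefore has $\|z\|^2\le1/2K$, which gives (d). All four properties hold together with positive probability, and we fix such an $\omega$.

\paragraph{The inflaton charges.}
In $L'$, the direction $e$ is lifted only by instantons of action above $Rs$. We now add one light instanton for each harmonic $j=1,\dots,M$. Introduce a new orthogonal space $\R^D$ for each $j$. Let $d_j$ be its unit diagonal vector, and let $v_{j1},\dots,v_{jD}$ be the projections of its standard basis orthogonally to $d_j$, so that $\sum_lv_{jl}=0$. Define
\begin{equation}
x_j=\ell_jd_j+jh\,e\,,\qquad r_j=x_j-jx_0=\ell_jd_j-j\alpha\,,\qquad b_{jl}=\tau_jv_{jl}+r_j/D\,.
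\end{equation}
The positive numbers $\ell_j$ and $\tau_j$ are fixed by $|x_j|=S-\ln w_j$ and $|b_{jl}|=s$. By (a), $|r_j|\le(2+5RM)s$. Hence $\tau_j/s=1+O(1/D)$, while $\ell_j-s$ stays bounded as $S\to\infty$.

Our lattice $L$ is generated by $L'$ and the $b_{jl}$. It has rank $N=n+MD+1$ and enhancement $F$. It contains $x_j$, in layer $j$, because
\begin{equation}
x_j=jx_0+\sum_lb_{jl}\,.
\label{rel}
\end{equation}
The heavy charges $b_i$ are the $b_{jl}$ together with the $n$ basis vectors of $s\Z^n$.

\paragraph{All other instantons.}
Let ${\cal R}$ be the set of nonzero vectors of $L$ other than $\pm b_i$ and $\pm x_1,\dots,\pm x_M$. We now prove that, for large $S$,
\begin{equation}
\sum_{x\in{\cal R}}(1+k^2)\,|x|^2e^{-|x|}\le e^{-1.2\,s}\,.
\label{rest}
\end{equation}
By (\ref{rel}), any $x\in L$ can be written as
\begin{equation}
x=x'+\sum_jz_jx_j+\sum_{j,l}m_{jl}b_{jl}\,,\qquad x'\in L'\,,
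\end{equation}
with integers $z_j,m_{jl}$ such that the averages $\bar m_j=\sum_lm_{jl}/D$ obey $|\bar m_j|\le1/2$. Compare it with $\tilde x=x'+s\sum z_jd_j+s\sum m_{jl}v_{jl}$, whose three parts are orthogonal:
\begin{equation}
|\tilde x|^2=|x'|^2+s^2\rho^2\,,\qquad
\rho^2=|z|^2+|m|^2-D\sum_j\bar m_j^2\;\ge\;|z|^2+\tfrac12|m|^2\,.
\label{rho}
\end{equation}
The inequality holds because $D\bar m_j^2\le\frac12|\sum_lm_{jl}|\le\frac12\sum_lm_{jl}^2$. The difference of the two vectors is
\begin{equation}
x-\tilde x=\sum_jz_j\big[(\ell_j-s)d_j+jh\,e\big]+\sum_{j,l}(\tau_j-s)\,m_{jl}v_{jl}+\sum_j\bar m_jr_j\,.
\end{equation}
The last two sums are $O(s\rho/\sqrt D)$, since $|\bar m_j|\le|m|/\sqrt D$. The first is at most $\rho$ times a number that stays bounded as $S\to\infty$. We fix $D$ so large that $|x-\tilde x|\le\eta s\rho$ for large $S$. Then
\begin{equation}
|x|\ge(1-\eta)\,|\tilde x|\,.
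\label{compare}
\end{equation}

Since $|\tilde x|\ge(1-\eta)|x'|+\eta s\rho$, it follows that $(1-\eta)|x|\ge\kappa|x'|+\eta s\rho/2$. Moreover $k=k'+\sum_jjz_j$, where $k'$ is the layer of $x'$, so $1+k^2\le C(1+k'^2)(1+\rho^2)$. The sum over $(z,m)$ has fixed dimension, and it is bounded by virtue of (\ref{rho}). Property (c) then gives
\begin{equation}
\sum_{x\in L}(1+k^2)\,e^{-(1-\eta)|x|}\le Cn^3\,.
\end{equation}
As $\eta R/2=2$, the vectors with $|x|>Rs/2$ contribute at most $Cn^3s^2e^{-2s}$ to (\ref{rest}).

If instead $|x|\le Rs/2$, then $|\tilde x|\le Rs$. Thus $\rho\le R$, and (b) forces $x'=sm'$ with $m'\in\Z^n$ and $|m'|\le R$. There are at most $C(2n+1)^{R^2}$ such vectors, and they have $|k|\le C$. Those in ${\cal R}$ satisfy $|m'|^2+|z|^2+|m|^2\ge2$. If $|m|^2\ge4$, eq.~(\ref{rho}) gives $|\tilde x|^2\ge2s^2$. If $|m|^2\le3$, then $D\sum_j\bar m_j^2\le9/D$, and so $|\tilde x|^2\ge(2-9/D)s^2$. In both cases $|x|\ge1.3\,s$ by (\ref{compare}). These vectors contribute at most $e^{-1.3s}$ times a fixed power of $s$. This proves (\ref{rest}). It also shows that $s$ is the smallest action, provided $\Delta\ge\max_j\ln w_j$.

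\paragraph{The valley.}
The heavy charges constrain every transverse direction:
\begin{equation}
\sum_i(b_i\cdot u_\perp)^2\ge s^2|u_\perp|^2/C\,.
\label{gram}
\end{equation}
Indeed, the cubic charges control the component of $u_\perp$ in $\R^n$. Next,
\begin{equation}
\sum_l(b_{jl}\cdot u_\perp)^2=\tau_j^2\,|P_ju_\perp|^2+(r_j\cdot u_\perp)^2/D\,,
\end{equation}
where $P_j$ projects on the span of the $v_{jl}$. The remaining components are controlled by $\ell_j\,d_j\cdot u_\perp=r_j\cdot u_\perp+j\alpha\cdot u_\perp$ together with (a).

By (\ref{gram}), the argument of each cosine has the form $k\theta+q_x\cdot\psi+\beta_x$, with $|q_x|\le C|x|/s$ and with $\beta_x-\delta_x$ fixed by the heavy phases. Write
\begin{equation}
V=-e^{-s}\sum_iA_{b_i}\cos\psi_i+W(\psi,\theta)\,,
\end{equation}
where $W$ contains the $M$ light terms and those of ${\cal R}$. By (\ref{rest}), the gradient and the Hessian of $W$ in $(\psi,\theta)$ have norm at most $Ce^{-S}=Ce^{-\Delta}e^{-s}$ everywhere.

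In the cell $|\psi_i|\le\pi/3$, the heavy terms have Hessian at least $e^{-s}/2A$. On each face, their outward derivative is at least $\sqrt3\,e^{-s}/2A$. For large $\Delta$, the Hessian of $V$ in $\psi$ is therefore at least $e^{-s}/4A$, and the minimum is interior. So $V$ has a valley $\psi(\theta)$, which is periodic because the minimum is unique. The stationarity condition $e^{-s}A_{b_i}\sin\psi_i=-\partial W/\partial\psi_i$ and its $\theta$ derivative give, in the Euclidean norm,
\begin{equation}
|\psi(\theta)|\le Ce^{-\Delta}\,,\qquad|\psi'(\theta)|\le Ce^{-\Delta}\,.
\label{small}
\end{equation}
With (\ref{gram}), we obtain $|du_\perp/d\theta|\le Ce^{-\Delta}/s$ and a Hessian in $u_\perp$ of at least $s^2e^{\Delta}e^{-S}/C$. This proves (ii) for large $\Delta$.

Along the valley,
\begin{equation}
U'=\partial_\theta W\,,\qquad U''=\partial_\theta^2W+\psi'\cdot\partial_\psi\partial_\theta W\,.
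\end{equation}
By (\ref{small}), dropping the last term and setting $\psi=0$ in the light terms changes these expressions by at most $Ce^{-\Delta}e^{-S}$. Dropping ${\cal R}$ changes them by at most $Ce^{-1.2s}$, which is smaller for large $S$. What remains are the derivatives of the finite sum in (\ref{U}), with $\beta_j=\beta_{x_j}$. Hence $|E'|,|E''|\le Ce^{-\Delta}$. Choosing the constant so that $E(0)=0$, we also have $|E|\le\pi\max|E'|$. This proves (iii) for large $\Delta$.

\paragraph{The fundamental periods.}
The periods of $\phi$ are $2\pi\mu\,y$, with $y$ in the dual lattice of $L$, so that $f=\mu|y|$. Consider first the dual of $L'$, which consists of the vectors
\begin{equation}
y=m/s+F\,(p-\omega\cdot m)\,e\,,\qquad m\in\Z^n\,,\quad p\in\Z\,.
\end{equation}
Call $y$ {\it close} to a pair $(m^0,t)\in\Z^n\times\R$ if $m-m^0\in\{0,1\}^n$ and $|e\cdot y-t|\le1/s$. By (d), every pair has a close dual vector.

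Given $y$, join $(0,0)$ to $(m,e\cdot y)$ by steps that change either one entry of $m^0$ by one, or $t$ by at most $1/s$. Pick a close vector at each step, starting with $0$ and ending with $y$. Consecutive vectors differ by at most $\sqrt{n+12}/s=\sqrt{\nu/2\pi}+o(1)$. Vectors of at most this length thus generate the dual of $L'$.

A dual vector of $L$ is a sum $y+y'$, where $y'$ lies in the $MD$ new dimensions and all $b_{jl}\cdot(y+y')$ are integers. By (\ref{gram}), the map $y'\mapsto(b_{jl}\cdot y')$ has an inverse of norm at most $C/s$. Each generator $y$ therefore extends with $|y'|\le C/s$, and the dual vectors with $y=0$ are generated by vectors of length at most $C/s$. This completes the proof of (i), and of Theorem~1.

\section{The largest effective axion scale}\label{limit}

We first explain why many axions are needed. Suppose that the smallest action outside layer zero is $S$, and that the heavy actions are at most $S$. The first $N-1$ successive minima $\lambda_i$ of $L$ are then attained in layer zero, and $\lambda_N=S$. Minkowski's second theorem states that $\lambda_1\cdots\lambda_N\le\gamma_N^{N/2}\det L$, where $\det L$ is the volume of a unit cell and $\gamma_N$ is Hermite's constant~\cite{gon}. Hadamard's inequality gives $\det L\le h\,\lambda_1\cdots\lambda_{N-1}$. Hence
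\begin{equation}
f_\xi\le\gamma_N^{N/2}\,\mu/S\,.
\end{equation}
The coefficient is $2/\sqrt3$ for two axions, and at most $16$ for $N\le8$.

We now prove Theorem~2, in which $N$ is arbitrary. The main step is a lower bound on the total strength of each layer,
\begin{equation}
G(k)\equiv\sum_{{\rm layer}\ k}e^{-|x|}\;\ge\;\exp\Big(-\frac{S^2}{16\ln2}-|k|h\Big)\,.
\label{floor}
\end{equation}
Put $t=4\ln2/S^2$. For any real $a$, the two points of $\Z+a$ nearest to zero are at distances $\frac12\pm d$, with $|d|\le\frac12$. Keeping only these,
\begin{equation}
\sum_{l\in\Z}e^{-tS^2(l+a)^2}\ge2^{-4d^2}\cosh(4d\ln2)\ge1\,.
\label{oned}
\end{equation}
The last inequality holds at $|d|=1/2$, where the middle expression is $17/16$. It then holds for smaller $|d|$, because $z^{-2}\ln\cosh z$ decreases with $|z|$.

Let $b_1,\dots,b_p$ be independent vectors of length at most $S$, and let $y$ lie in their span. We claim that
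\begin{equation}
\sum_{m\in\Z^p}\exp\Big(-t\,\Big|y+\sum_im_ib_i\Big|^2\Big)\ge1\,.
\label{gauss}
\end{equation}
We argue by induction on $p$, using the Gram--Schmidt decomposition familiar from lattice algorithms~\cite{klein}. Split each vector into its part in the span of $b_1,\dots,b_{p-1}$ and its normal part. At fixed $m_p$, the sum over the other integers gives a factor of at least one. The normal part has length $\lambda|m_p+a|$, for some $a$ and some $\lambda\le|b_p|\le S$. The sum over $m_p$ is then at least one by (\ref{oned}), which proves (\ref{gauss}).

Layer $k$ contains a translate of the lattice generated by the heavy charges. Each of its vectors obeys $|x|\le|k|h+|x_\perp|\le|k|h+1/4t+t|x_\perp|^2$. Thus (\ref{gauss}) implies (\ref{floor}).

Now choose $\delta_x=0$ in layer zero, and $\delta_x=\pi$ elsewhere. At $\theta=0$ the potential is even in $u_\perp$, so its unique minimum in the cell is at $u_\perp=0$. We have $U(\theta)\le V|_{u_\perp=0}$, with equality at $\theta=0$. Therefore
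\begin{equation}
C_0\,e^{-S}\ge-U''(0)\ge\sum_{k\ge1}k^2G(k)\ge
e^{-S^2/(16\ln2)}\,\frac{\cosh(h/2)}{4\sinh^3(h/2)}\ge F^3\,e^{-S^2/(16\ln2)}\,,
\end{equation}
where the last step uses $h\le1$. This proves Theorem~2.

The form of the limit is not peculiar to unfavourable phases. For random phases, ref.~\cite{resum} measures the $k$-th harmonic by its variance $\sigma_k^2=\sum_{{\rm layer}\,k}e^{-2|x|}$. Applying (\ref{floor}) to the lattice $2L$ gives $\sigma_k^2\ge\exp[-S^2/(4\ln2)-2|k|h]$. The mean square condition $\sum_kk^4\sigma_k^2\le Ce^{-2S}$ then still requires $\ln F\le S^2/(20\ln2)$ at large $S$.

\section{Conclusions}\label{concl}

Alignment does not need a privileged set of instantons. With enough axions, the extremal instantons required by the lattice weak gravity conjecture can themselves stabilize the heavy fields and generate the inflaton potential, while all the remaining terms are negligible for every choice of phases. In this setting the conjecture excludes no smooth periodic shape and no field range. It does tie the range to the height $\Lambda^4e^{-S}$ of the potential. By (\ref{law}), the smallest action that permits a large enhancement $F$ lies asymptotically between $5.76\sqrt{\ln F}$ and $6.14\sqrt{\ln F}$.

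These statements concern the effective theory (\ref{pot}). As in other aligned models, the small parameter $h$ is an input, and we have not derived the lattices from a string compactification. Moreover, Theorem~1 is asymptotic, and its proof gives no useful threshold for $S$. The observed scalar amplitude corresponds to $V\simeq3\times10^{-8}\,r\,M_p^4$, which requires $S\lesssim24$ if $\Lambda\lesssim M_p$ and $r\gtrsim10^{-3}$. Theorem~2 leaves this range open: for $F=4$ and $C_0=2$ it demands only $S\gtrsim14$. We have not shown that a suitable lattice exists at such moderate actions.

\end{document}
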